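\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb R^{N\times N}_{\rm sym}}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L^N}
\newcommand{\cH}{\mathcal H^{N-1}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\res}{\llcorner}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Relaxation for structured deformations in $BD$]{A short proof of the relaxation theorem for structured deformations in linearized elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

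\begin{abstract}
We give a short proof of the integral representation of Friedrich, Matias, and Zappale for the relaxed energy of structured deformations in $BD$. We work with Dirichlet problems for the initial energy, and one covering by cubes gives both the lower and the upper bound. For $1$-homogeneous subadditive surface densities, an elementary estimate identifies the jump and Cantor densities with a convex envelope.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove, by a short and direct argument, the relaxation theorem for \emph{structured deformations} in linearized elasticity. In the theory of Del Piero and Owen \cite{DPO}, a macroscopic deformation $g$ is accompanied by a field $G$ which records the smooth part of the changes at a finer scale. Choksi and Fonseca \cite{CF} defined the energy of such a pair by relaxing a bulk-surface functional on $SBV$, and represented it as an integral. A measure-valued extension is given in \cite{KKMZ}.

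The counterpart in $BD$ was obtained by Friedrich, Matias, and Zappale \cite[Theorem 2.8]{FMZ}. They first adapt the global method of Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM} to abstract functionals of $(g,G)$. They then verify its hypotheses for the relaxed energy, which requires an approximation theorem, a nested subadditivity estimate, and a criterion for being a measure. The cell formulas come from further blow-up arguments, different for $p=1$ and $p>1$. The Cantor part \cite[Theorem 2.12]{FMZ} is deduced from \cite{CFVG}, which rests on the structure theorem of De Philippis and Rindler \cite{DR}. The later extensions to cohesive energies \cite{DF} and to $\mathbb C$-elliptic operators \cite{DZ} also pass through an abstract global method.

Our proof needs no prior information on the relaxed energy $I_p$. Let $M(K)$ be the infimum of the \emph{initial} energy on a cube $K$, with the trace of $g$ and the mean strain of $G$ prescribed. Cover an open set $O$, up to a negligible part, by small disjoint cubes $K_i$. Restricting an approximating sequence to the cubes gives $I_p(O)\ge\sum_iM(K_i)$. Gluing almost minimizers gives an approximating sequence with energy close to the same sum. For a suitable covering this sum is close to an integral. Thus the measure property and the existence of approximating sequences are conclusions, and the bulk cell formula is a change of variables.

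The singular densities require no further blow-up. Jensen's inequality and a sawtooth construction bound $M$ from both sides in terms of a convex envelope of the surface density. This identifies the jump and Cantor densities together, for every $p\ge1$, and allows the energy to depend on $x$.

The ingredients have well-known sources. Dirichlet infima and Vitali coverings are the core of \cite{BFM}. Infima of the unrelaxed energies were used in Sobolev spaces by Dal Maso and Modica \cite{DMM} and, together with Vitali coverings, by Anza Hafsa and Mandallena \cite{AHM}. The mean constraint and its correction in a thin frame are taken from \cite{FHP,BMZ,FMZ}. Lemma \ref{lem:strain} is a version of Alberti's theorem \cite{Al} with a sharp surface cost. The envelope \eqref{eq:hat}, and its role for purely interfacial energies, are due to \v Silhav\'y \cite{Sil} in $BV$; see Engl, Kreisbeck, and Morandotti \cite{EKM} for $BD$. Our contribution is to combine these ideas so that the intermediate theory is not needed. The derivation from nonlinear elasticity in \cite[Theorem 2.15]{FMZ} is a separate result, which we do not revisit.

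Section \ref{sec:setting} contains the statements, Section \ref{sec:dir} the analysis of $M$, and Section \ref{sec:proof} the proofs of the theorems. The only results used without proof are classical, and those on $BD$ and on coverings are stated in Appendix \ref{app}. We use the following notation.
\begin{itemize}
\item $\Omega\subset\R^N$ is a bounded Lipschitz domain, and $|O|:=\cL(O)$.
\item Cubes are open and arbitrarily oriented. We set $Q:=(-\frac12,\frac12)^N$ and let $Q_\nu$ be any unit cube centered at $0$ with two faces orthogonal to $\nu\in\Sph$. Moreover, $Q(x,r):=x+rQ$ and $Q_\nu(x,r):=x+rQ_\nu$.
\item For $u\in BD$, $\cE u$ is the density of the absolutely continuous part of $Eu$, and $E^su$, $E^cu$ are the singular and Cantor parts. The jump set, jump, and normal are $J_u$, $[u]$, $\nu_u$. Traces are taken from inside.
\item For $\gamma$ positively $1$-homogeneous, $\int_O\gamma(Eu):=\int_O\gamma\big(\frac{\mathrm dEu}{\mathrm d|Eu|}\big)\de|Eu|$.
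\item $C$ denotes constants depending only on $N$, $p$, and the constant $c$ below.
\end{itemize}

\section{Setting and main results}\label{sec:setting}

\subsection{Structured deformations and their energy}
Let $p\ge1$. A structured deformation is a pair $(g,G)\in StBD^p(\Omega):=BD(\Omega)\times L^p(\Omega;\Sym)$. We associate with it the measure
\[
\mu=\mu_{g,G}:=(1+|G|^p)\cL+|Eg|.
\]
We write $(g_n,G_n)\to(g,G)$ in an open set $O\subset\Omega$ if $g_n\to g$ in $L^1(O;\R^N)$ and $G_n\rightharpoonup G$ weakly in $L^p(O;\Sym)$, or weakly* as measures on $O$ when $p=1$.

Let $W\colon\Omega\times\Sym\to[0,\infty)$ be a Carath\'eodory function, and let $\psi\colon\Omega\times\R^N\times\Sph\to[0,\infty)$ be continuous. We always assume that, for some $c\geq1$,
\begin{itemize}
\item[(W)] $\frac1c|A|^p-c\le W(x,A)\le c(1+|A|^p)$ for a.e.\ $x$ and all $A$;
\item[($\psi$1)] $\psi(x,\lambda,\nu)=\psi(x,-\lambda,-\nu)$;
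\item[($\psi$2)] $\frac1c|\lambda|\le\psi(x,\lambda,\nu)\le c|\lambda|$.
\end{itemize}
Condition (W) follows from (W1)--(W3) in \cite{FMZ}. For the cell formulas we also assume
\begin{itemize}
\item[($\psi$3)] $\psi(x,t\lambda,\nu)=t\psi(x,\lambda,\nu)$ for $t>0$;
\item[($\psi$4)] $\psi(x,\lambda_1+\lambda_2,\nu)\le\psi(x,\lambda_1,\nu)+\psi(x,\lambda_2,\nu)$;
\item[($\psi$5)] $|\psi(x,\lambda,\nu)-\psi(y,\lambda,\nu)|\le\omega(|x-y|)|\lambda|$, where $\omega(s)\to0$ as $s\to0^+$.
\end{itemize}
The initial and the relaxed energy on an open set $O\subset\Omega$ are
\begin{align*}
F(u;O)&:=\int_OW(x,\cE u)\de x+\int_{O\cap J_u}\psi(x,[u],\nu_u)\de\cH,\\
I_p(g,G;O)&:=\inf\Big\{\liminf_{n\to\infty}F(u_n;O):\ u_n\in SBD(O),\ (u_n,\cE u_n)\to(g,G)\text{ in }O\Big\}.
\end{align*}
By (W), $W\ge0$, and ($\psi$2), every $u\in SBD(O)$ satisfies
\begin{equation}\label{eq:growth}
\tfrac1C\mu_{u,\cE u}(O)\le F(u;O)+|O|\le C\mu_{u,\cE u}(O).
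\end{equation}

\subsection{Relaxation}
For a cube $K\Subset\Omega$, let $m(g,G;K)$ be the infimum of $I_p(u,U;K)$ over all $(u,U)\in StBD^p(\Omega)$ with $u=g$ near $\partial K$ and $\int_K(U-G)\de x=0$. Put $\ell_{x_0,A}(x):=A(x-x_0)$ and $v_{x_0,\lambda,\nu}(x):=\lambda\chi_{\{(x-x_0)\cdot\nu>0\}}$. For $A,B\in\Sym$ and $\lambda\in\R^N$ define
\begin{equation}\label{eq:fPhi}
\begin{aligned}
f(x_0,A,B)&:=\limsup_{\eps\to0}\eps^{-N}m\big(\ell_{x_0,A},B;Q(x_0,\eps)\big),\\
\Phi(x_0,\lambda,\nu)&:=\limsup_{\eps\to0}\eps^{1-N}m\big(v_{x_0,\lambda,\nu},0;Q_\nu(x_0,\eps)\big).
\end{aligned}
\end{equation}

Let $\mathcal C^{\rm bulk}_p(A,B)$ consist of the $u\in SBD(Q)$ with $u=Ay$ on $\partial Q$, $\cE u\in L^p$, and $\int_Q\cE u\de y=B$. Let $\mathcal C^{\rm surf}_p(\lambda,\nu)$ consist of the $u\in SBD(Q_\nu)$ with $u=v_{0,\lambda,\nu}$ on $\partial Q_\nu$ such that $\cE u=0$ a.e.\ if $p>1$, and $\int_{Q_\nu}\cE u\de y=0$ if $p=1$. Writing $S_{x_0}(u):=\int_{J_u}\psi(x_0,[u],\nu_u)\de\cH$, the cell formulas are
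\begin{align*}
H_p(x_0,A,B)&:=\limsup_{\eps\to0}\inf_{u\in\mathcal C^{\rm bulk}_p(A,B)}\Big\{\int_QW(x_0+\eps y,\cE u)\de y+S_{x_0}(u)\Big\},\\
h_p(x_0,\lambda,\nu)&:=\inf_{u\in\mathcal C^{\rm surf}_p(\lambda,\nu)}S_{x_0}(u)\qquad\text{for }p>1,\\
h_1(x_0,\lambda,\nu)&:=\limsup_{\eps\to0}\inf_{u\in\mathcal C^{\rm surf}_1(\lambda,\nu)}\Big\{\int_{Q_\nu}\eps W\big(x_0+\eps y,\tfrac1\eps\cE u\big)\de y+S_{x_0}(u)\Big\}.
\end{align*}
The following is \cite[Theorem 2.8]{FMZ}.

\begin{theorem}[Relaxation]\label{thm:main}
Let $p\ge1$ and assume {\rm(W)}, {\rm($\psi$1)}, {\rm($\psi$2)}. For every $(g,G)\in StBD^p(\Omega)$:
\begin{itemize}
\item[(H1)] $I_p(g,G;\cdot)$ extends to a Radon measure on $\Omega$, denoted in the same way;
\item[(H2)] $I_p(g,G;O)\le\liminf_nI_p(g_n,G_n;O)$ if $O$ is open and $(g_n,G_n)\to(g,G)$ in $O$;
\item[(H3)] for $O$ open, $I_p(g,G;O)$ depends only on the restriction of $(g,G)$ to $O$;
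\item[(H4)] $\frac1C\mu_{g,G}(O)\le I_p(g,G;O)+|O|\le C\mu_{g,G}(O)$ for all Borel sets $O\subset\Omega$.
\end{itemize}
The densities $f$ and $\Phi$ are finite, and the following holds.
\begin{itemize}
\item[(i)] If $g\in SBD(\Omega)$, then
\[
I_p(g,G;\Omega)=\int_\Omega f(x,\cE g,G)\de x+\int_{J_g}\Phi(x,[g],\nu_g)\de\cH.
\]
\item[(ii)] For every $g\in BD(\Omega)$, almost everywhere with respect to $\cL$ and $\cH\res J_g$, respectively,
\[
\frac{\mathrm dI_p(g,G;\cdot)}{\mathrm d\cL}=f(\cdot,\cE g,G),\qquad
\frac{\mathrm dI_p(g,G;\cdot)}{\mathrm d\cH\res J_g}=\Phi(\cdot,[g],\nu_g).
\]
\item[(iii)] If also {\rm($\psi$3)--($\psi$5)} hold, then $f=H_p$ and $\Phi=h_p$ everywhere.
\end{itemize}
\end{theorem}

The term $|O|$ in (H4) amounts to adding a constant to $W$, a normalization also made in the proof in \cite{FMZ}. It cannot be dropped: take $W=|A|^2$ and $(g,G)=(tx,t\,{\rm Id})$ with $t\to0$.

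To describe the singular part we use the envelope
\begin{equation}\label{eq:hat}
\widehat\psi(x,A):=\inf\Big\{\sum_{j=1}^k\psi(x,a_j,\nu_j):\ k\in\mathbb N,\ A=\sum_{j=1}^ka_j\odot\nu_j\Big\},\qquad A\in\Sym.
\end{equation}
Under ($\psi$2) and ($\psi$3), $\widehat\psi(x,\cdot)$ is subadditive and positively $1$-homogeneous, and $\frac1c|A|\le\widehat\psi(x,A)\le c\sqrt N|A|$. For the upper bound, write $A=\sum_jAe_j\odot e_j$. In particular, $\widehat\psi(x,\cdot)$ is convex and Lipschitz.

\begin{theorem}[Relaxation with Cantor part]\label{thm:cantor}
Let $p\ge1$ and assume {\rm(W)} and {\rm($\psi$1)--($\psi$5)}. Then
\begin{equation}\label{eq:explicit}
h_p(x,\lambda,\nu)=\widehat\psi(x,\lambda\odot\nu),\qquad \lim_{t\to\infty}\frac{H_p(x,tA,B)}t=\widehat\psi(x,A),
\end{equation}
and for every $(g,G)\in StBD^p(\Omega)$
\[
I_p(g,G;\Omega)=\int_\Omega H_p(x,\cE g,G)\de x+\int_\Omega\widehat\psi\Big(x,\frac{\mathrm dE^sg}{\mathrm d|E^sg|}\Big)\de|E^sg|.
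\]
\end{theorem}

For densities independent of $x$, splitting $E^sg$ into its jump and Cantor parts gives \cite[Theorem 2.12]{FMZ}.

\section{The Dirichlet problem for the initial energy}\label{sec:dir}

For a cube $K\Subset\Omega$ we set
\[
M(g,G;K):=\inf\Big\{F(u;K):\ u\in SBD(K),\ \tr u=\tr g,\ \cE u\in L^p,\ \int_K(\cE u-G)\de x=0\Big\}.
\]
This quantity depends only on the trace of $g$ and the mean of $G$. It does not change when an infinitesimal rigid motion is added to $g$. The first lemma supplies competitors.

\begin{lemma}[Prescribed strain]\label{lem:strain}
Let $\varphi=\varphi(\lambda,\nu)$ be continuous and satisfy {\rm($\psi$1)--($\psi$4)}. Let $O$ be a bounded open set with Lipschitz boundary, $g\in BD(O)$, $U\in L^1(O;\Sym)$, and $\eta>0$. There is $u\in SBD(O)$ with $\tr u=\tr g$, $\cE u=U$, and
\[
S(u):=\int_{J_u}\varphi([u],\nu_u)\de\cH\le\int_O\widehat\varphi(Eg)+\int_O\widehat\varphi(-U)\de x+\eta.
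\]
\end{lemma}

\begin{proof}
By (B3) there is a smooth $\tilde g\in BD(O)$ with the trace of $g$ and $\int_O\widehat\varphi(\cE\tilde g)\de x\le\int_O\widehat\varphi(Eg)+\eta/3$. Put $V:=\cE\tilde g-U$. Since $\widehat\varphi$ is subadditive, we can take $u=\tilde g+w$ once we find $w\in SBD(O)$ with
\begin{equation}\label{eq:w}
\tr w=0,\qquad\cE w=-V,\qquad S(w)\le\int_O\widehat\varphi(V)\de x+\tfrac23\eta.
\end{equation}
Note that $S$ is subadditive by ($\psi$1) and ($\psi$4), and that $\frac1C|E^sw|(O)\le S(w)\le C|E^sw|(O)$ on $SBD(O)$.

Suppose first that $V=A\chi_K$ for a cube $K\Subset O$. Given a decomposition $A=\sum_ja_j\odot\nu_j$, let
\[
w(x):=-\frac1n\chi_K(x)\sum_ja_j\langle nx\cdot\nu_j\rangle,
\]
where $\langle t\rangle$ is the fractional part of $t$. Then $\cE w=-V$. The $j$-th term jumps by $O(1/n)$ on $\partial K$, and by $a_j/n$ across the hyperplanes $\{nx\cdot\nu_j\in\mathbb Z\}$, whose total area in $K$ is $n|K|+o(n)$. Hence $S(w)\le|K|\sum_j\varphi(a_j,\nu_j)+o(1)$. We can therefore make $S(w)-\widehat\varphi(A)|K|$ smaller than any given positive number.

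For general $V$, choose step functions $V_j$, each on finitely many dyadic cubes compactly contained in $O$, with $\sum_j\|V-V_j\|_{L^1}$ small. Expanding each term of $V=V_1+\sum_j(V_{j+1}-V_j)$ over disjoint cubes gives
\[
V=\sum_kA_k\chi_{K_k},\qquad\sum_k\widehat\varphi(A_k)|K_k|\le\int_O\widehat\varphi(V)\de x+\eta/3.
\]
Construct $w_k$ for $A_k\chi_{K_k}$ as above, with $S(w_k)\le\widehat\varphi(A_k)|K_k|+2^{-k}\eta/3$. Then $\sum_k|Ew_k|(O)<\infty$, so by (B4) the series $w:=\sum_kw_k$ converges in the norm of $BD(O)$. Thus $w\in SBD(O)$, $\tr w=0$, $\cE w=-V$, and $S(w)\le\sum_kS(w_k)$. This gives \eqref{eq:w}.
\end{proof}

Take $\varphi=|\lambda|$ and $\eta=|O|$. For $O\subset\Omega$ and $U\in L^p$, the resulting function satisfies, by (W) and ($\psi$2),
\begin{equation}\label{eq:fill}
F(u;O)\le C\mu_{g,U}(O),
\end{equation}
with $C$ independent of $O$. In particular $M(g,G;K)\le C\mu_{g,G}(K)$.

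\begin{lemma}[Pasting]\label{lem:paste}
For cubes $K'\Subset K\Subset\Omega$ and $u\in SBD(K')$,
\begin{multline*}
M(g,G;K)\le F(u;K')+C\mu_{g,G}(K\setminus K')+C\int_{\partial K'}|\tr u-\tr g|\de\cH\\
+C|K\setminus K'|^{1-p}\Big|\int_{K'}(\cE u-G)\de x\Big|^p.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $F(u;K')<\infty$. Let $R:=K\setminus\overline{K'}$ and $D:=|R|^{-1}\int_{K'}(G-\cE u)\de x$. Extend $u$ to $R$ by the function in \eqref{eq:fill}, with the trace of $g$ on $\partial R$ and strain $U=G+D$. The extension is a competitor for $M(g,G;K)$. Its energy in $R$ is at most $C\mu_{g,G}(R)+C|R||D|^p$. Its jump on $\partial K'$ is at most $|\tr u-\tr g|+|[g]|$, and $\int_{\partial K'}|[g]|\de\cH\le\sqrt2|Eg|(\partial K')$.
\end{proof}

We apply this estimate twice.

\begin{lemma}\label{lem:lower}
$M(g,G;K)\le I_p(g,G;K)$ for every cube $K\Subset\Omega$.
\end{lemma}

\begin{proof}
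Let $K_s$ be the cube of side $s$ concentric with and parallel to $K=K_r$, and let $(u_n,\cE u_n)\to(g,G)$ in $K$. Pass to a subsequence along which $\liminf_nF(u_n;K)$ is a limit, $\sum_n\|u_n-g\|_{L^1(K)}<\infty$, and $|\cE u_n|\cL$ converges weakly* to a finite measure $\sigma$. For a.e.\ $s<r$ we have $\int_{\partial K_s}|\tr u_n-\tr g|\de\cH\to0$, by Fubini's theorem and (B2). For a.e.\ $s$ we also have $\sigma(\partial K_s)=0$, and hence $\int_{K_s}(\cE u_n-G)\de x\to0$. Lemma \ref{lem:paste} yields
\[
M(g,G;K)\le\lim_nF(u_n;K)+C\mu_{g,G}(K\setminus K_s).
\]
Let $s\uparrow r$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $k\in\{N-1,N\}$, $K_r:=Q_\nu(x_0,r)$, and $(g_i,G_i)\in StBD^p(\Omega)$ for $i=1,2$. Suppose that, as $r\to0$, both $r^{-k}\mu_{g_i,G_i}(K_r)$ have finite limits $L_i$, and
\[
\int_{K_r}\Big(\frac{|g_1-g_2|}r+|G_1-G_2|^p\Big)\de x=o(r^k).
\]
Then $\limsup_{r\to0}r^{-k}M(g_i,G_i;K_r)$ is the same for $i=1,2$.
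\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. By Fubini's theorem and (B2) there is $s=s(r)\in(t^2r,tr)$ with $\int_{\partial K_s}|\tr g_1-\tr g_2|\de\cH=o(r^k)$. By H\"older's inequality,
\[
|K_r\setminus K_s|^{1-p}\Big|\int_{K_s}(G_2-G_1)\de x\Big|^p\le(1-t^N)^{1-p}\int_{K_r}|G_1-G_2|^p\de x=o(r^k).
\]
Applying Lemma \ref{lem:paste} to the competitors for $M(g_2,G_2;K_s)$, we get
\[
M(g_1,G_1;K_r)\le M(g_2,G_2;K_s)+CL_1(1-t^{2k})r^k+o(r^k).
\]
Divide by $r^k\ge s^k$, let $r\to0$, and then let $t\to1$. The opposite inequality follows by symmetry.
\end{proof}

The next result is the main step.

\begin{proposition}\label{prop:density}
Let $(g,G)\in StBD^p(\Omega)$ and $\mu=\mu_{g,G}$. There is a Borel function $\theta\colon\Omega\to[0,C]$ such that
\begin{equation}\label{eq:rep}
I_p(g,G;O)=\int_O\theta\de\mu\qquad\text{for all open }O\subset\Omega.
\end{equation}
Moreover, for $\mu$-a.e.\ $x$ and every cube $Q_\nu$,
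\begin{equation}\label{eq:theta}
\theta(x)=\limsup_{r\to0}\frac{M(g,G;Q_\nu(x,r))}{\mu(Q_\nu(x,r))}.
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $M(K):=M(g,G;K)$.

\emph{Step 1: The covering.} Say that a cube is \emph{based at} $x$ if $x$ lies in the concentric open cube of half its size. Let $\mathcal K_\delta(x)$ be the family of cubes $K\Subset\Omega$ based at $x$ with $\diam K<\delta$ and $\mu(\partial K)=0$. Set
\[
\theta(x):=\lim_{\delta\downarrow0}\ \inf_{K\in\mathcal K_\delta(x)}\frac{M(K)}{\mu(K)}\in[0,C].
\]
Being based at $x$ is an open condition on $x$. Hence the infimum is upper semicontinuous, and $\theta$ is Borel. By (M2), $\mu$-a.e.\ $x$ is \emph{regular}, meaning that $\fint_K\theta\de\mu\to\theta(x)$ as $\diam K\to0$ among cubes based at $x$.

Fix an open set $O$ and $\delta\in(0,1)$. At each regular $x\in O$ there are arbitrarily small cubes $K\in\mathcal K_\delta(x)$, $K\Subset O$, with $|M(K)-\int_K\theta\de\mu|<\delta\mu(K)$. By (M1), countably many disjoint such cubes $K_i$ cover $\mu$-almost all of $O$. Therefore
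\begin{equation}\label{eq:sum}
\Big|\sum_iM(K_i)-\int_O\theta\de\mu\Big|\le\delta\mu(O).
\end{equation}

\emph{Step 2: Lower bound.} A sequence admissible for $I_p(g,G;O)$ is admissible on each $K_i$. By Fatou's lemma and Lemma \ref{lem:lower},
\[
I_p(g,G;O)\ge\sum_iI_p(g,G;K_i)\ge\sum_iM(K_i).
\]
Use \eqref{eq:sum} and let $\delta\to0$.

\emph{Step 3: Upper bound.} Choose competitors $u_i$ for $M(K_i)$ with $F(u_i;K_i)\le M(K_i)+\delta\mu(K_i)$. By \eqref{eq:growth},
\begin{equation}\label{eq:ui}
\int_{K_i}|\cE u_i|^p\de x+|Eu_i|(K_i)\le C\mu(K_i).
\end{equation}
Let $w_i:=(u_i-g)\chi_{K_i}$. As the traces agree, (B2) gives $Ew_i=(Eu_i-Eg)\res K_i$, and (B4) gives $\|w_i\|_{L^1}\le C\delta\mu(K_i)$. Hence $u_\delta:=g+\sum_iw_i$ converges in $BD(O)$, and $\|u_\delta-g\|_{L^1(O)}\le C\delta\mu(O)$.

Since $\cL$ and $|Eg|$ vanish on $O\setminus\bigcup_iK_i$, we have $Eu_\delta=\sum_iEu_i\res K_i$ in $O$. In particular $u_\delta\in SBD(O)$, and its jump set lies in $\bigcup_iK_i$ up to an $\cH$-null set. So, by \eqref{eq:sum},
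\[
F(u_\delta;O)=\sum_iF(u_i;K_i)\le\int_O\theta\de\mu+2\delta\mu(O).
\]
By \eqref{eq:ui}, $\cE u_\delta-G$ is bounded in $L^p(O)$. It has mean zero on each $K_i$, so for $\phi\in C_c(O)$
\[
\Big|\int_O\phi\,(\cE u_\delta-G)\de x\Big|\le C\mu(O)\sup_{|x-y|\le\delta}|\phi(x)-\phi(y)|\to0.
\]
Thus $(u_\delta,\cE u_\delta)\to(g,G)$ in $O$ as $\delta\to0$, and \eqref{eq:rep} follows.

\emph{Step 4: Proof of \eqref{eq:theta}.} Let $x$ be regular. Lemma \ref{lem:lower} and \eqref{eq:rep} give $M(K)\le\int_K\theta\de\mu$, which proves ``$\ge$''. The inequality ``$\le$'' follows from the definition of $\theta$, because $Q_\nu(x,r)\in\mathcal K_\delta(x)$ for all but countably many small $r$.
\end{proof}

\section{Proof of the relaxation results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Proof of {\rm(H1)--(H4)}.} Formula \eqref{eq:rep} gives (H1) and the upper bound in (H4), while (H3) holds by definition. The lower bound in (H4) follows for open sets from \eqref{eq:growth} and the lower semicontinuity of the $L^p$ norm and of $|Eu|(O)$. It extends to Borel sets by outer regularity.

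For (H2) we may assume that $I_p(g_n,G_n;O)$ is bounded. By \eqref{eq:growth}, the strains of almost optimal sequences for all these pairs then lie in one bounded subset of $L^p(O)$. On such a set the convergence is metrizable, so a diagonal sequence proves (H2).

\emph{Step 2: Replacing $m$ by $M$.} For cubes $K'\Subset K\Subset\Omega$ we claim that
\begin{equation}\label{eq:mM}
M(g,G;K)\le m(g,G;K)\le M(g,G;K')+C\mu_{g,G}(K\setminus K').
\end{equation}
If $(u,U)$ competes for $m(g,G;K)$, then $M(g,G;K)=M(u,U;K)\le I_p(u,U;K)$ by Lemma \ref{lem:lower}. Conversely, let $u$ compete for $M(g,G;K')$, and extend $(u,\cE u)$ by $(g,G)$ outside $K'$. This pair competes for $m(g,G;K)$. Its relaxed energy is at most $F(u;K')$ on $K'$, as a constant sequence shows. By (B2) and (H4), it is at most $C\mu_{g,G}(K\setminus K')$ on $K\setminus K'$. This proves \eqref{eq:mM}.

Apply \eqref{eq:mM} to the data and cubes in \eqref{eq:fPhi}, with $K'$ of side $t\eps$, and let $k=N$ or $k=N-1$, respectively. The last term is $O((1-t^k)\eps^k)+o(\eps^k)$. Letting $\eps\to0$ and then $t\to1$, we see that \emph{$m$ may be replaced by $M$ in \eqref{eq:fPhi}}. In particular, $f$ and $\Phi$ are finite.

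\emph{Step 3: Proof of {\rm(i)} and {\rm(ii)}.} Let $\mu=\mu_{g,G}$ and $\rho:=1+|G|^p+|\cE g|$. For $\cL$-a.e.\ $x_0$, formula \eqref{eq:theta} holds and $r^{-N}\mu(Q(x_0,r))\to\rho(x_0)$. By (B1) and Lebesgue's theorem, Lemma \ref{lem:compare} with $k=N$ applies for a.e.\ $x_0$ to $(g,G)$ and $\big(g(x_0)+\nabla g(x_0)(\cdot-x_0),G(x_0)\big)$. Subtracting a rigid motion and using Step 2, we obtain
\[
\theta(x_0)\rho(x_0)=\limsup_{r\to0}r^{-N}M(g,G;Q(x_0,r))=f(x_0,\cE g(x_0),G(x_0)).
\]
For $\cH$-a.e.\ $x_0\in J_g$, put $\lambda=[g](x_0)$ and $\nu=\nu_g(x_0)$. Formula \eqref{eq:theta} holds, since $\cH\res J_g\ll\mu$. By (B1), $r^{1-N}\mu(Q_\nu(x_0,r))\to|\lambda\odot\nu|$, and Lemma \ref{lem:compare} with $k=N-1$ applies to $(g,G)$ and $(g^-(x_0)+v_{x_0,\lambda,\nu},0)$. Hence
\[
\theta(x_0)|\lambda\odot\nu|=\limsup_{r\to0}r^{1-N}M(g,G;Q_\nu(x_0,r))=\Phi(x_0,\lambda,\nu).
\]
Since $\mu=\rho\cL+|[g]\odot\nu_g|\cH\res J_g+|E^cg|$, these identities and \eqref{eq:rep} prove (ii), and also (i).

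\emph{Step 4: Proof of $f=H_p$.} From now on assume ($\psi$3)--($\psi$5), and fix any $x_0\in\Omega$. By ($\psi$2) and ($\psi$5) there are $\kappa_\eps\to0$ such that
\begin{equation}\label{eq:freeze}
(1-\kappa_\eps)\psi(x_0,\cdot,\cdot)\le\psi(x,\cdot,\cdot)\le(1+\kappa_\eps)\psi(x_0,\cdot,\cdot)\quad\text{for }|x-x_0|\le\sqrt N\eps.
\end{equation}
The substitution $\tilde u(y)=\eps^{-1}u(x_0+\eps y)$ maps the competitors for $M(\ell_{x_0,A},B;Q(x_0,\eps))$ onto $\mathcal C^{\rm bulk}_p(A,B)$. By ($\psi$3),
\[
\eps^{-N}F(u;Q(x_0,\eps))=\int_QW(x_0+\eps y,\cE\tilde u)\de y+\int_{J_{\tilde u}}\psi(x_0+\eps y,[\tilde u],\nu_{\tilde u})\de\cH.
\]
By \eqref{eq:freeze}, the infimum of this expression agrees with the one in the definition of $H_p$ up to a factor in $[1-\kappa_\eps,1+\kappa_\eps]$. Step 2 gives $f(x_0,A,B)=H_p(x_0,A,B)$.

\emph{Step 5: Proof of $\Phi=h_p$.} Let $\gamma:=\widehat\psi(x_0,\cdot)$. If $K$ is a cube and $u\in SBD(K)$ has the trace of $g$, then $Eu(K)=Eg(K)$ by (B2). Jensen's inequality yields
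\begin{equation}\label{eq:jensen}
S_{x_0}(u)\ge\int_{J_u}\gamma([u]\odot\nu_u)\de\cH\ge\gamma\big(E^su(K)\big)=\gamma\Big(Eg(K)-\int_K\cE u\de x\Big).
\end{equation}
In the other direction we use Lemma \ref{lem:strain} with $\varphi=\psi(x_0,\cdot,\cdot)$ and $U=G$. Together with \eqref{eq:freeze} and (W), this gives, for $K=Q_\nu(x_0,\eps)$ and small $\eps$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
(1-\kappa_\eps)\,\gamma\Big(Eg(K)-\int_KG\de x\Big)&\le M(g,G;K)\\
&\le(1+\kappa_\eps)\int_K\gamma(Eg)+C\int_K(1+|G|^p)\de x.
\end{aligned}
\end{equation}
Taking $(g,G)=(v_{x_0,\lambda,\nu},0)$ and dividing by $\eps^{N-1}$, we find $\Phi(x_0,\lambda,\nu)=\gamma(\lambda\odot\nu)$.

The same two estimates apply on $Q_\nu$. By \eqref{eq:jensen}, every $u\in\mathcal C^{\rm surf}_p(\lambda,\nu)$ has $S_{x_0}(u)\ge\gamma(\lambda\odot\nu)$. Lemma \ref{lem:strain} with $g=v_{0,\lambda,\nu}$ and $U=0$ gives such a $u$ with $\cE u=0$ and $S_{x_0}(u)\le\gamma(\lambda\odot\nu)+\eta$. For $p=1$, the additional bulk term is always nonnegative, and it is at most $c\eps$ for this $u$. Hence $h_p(x_0,\lambda,\nu)=\gamma(\lambda\odot\nu)=\Phi(x_0,\lambda,\nu)$ for every $p\ge1$.
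\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
The first identity in \eqref{eq:explicit} was just proved. Estimate \eqref{eq:sandwich} for $(\ell_{x_0,A},B)$ gives
\[
\widehat\psi(x_0,A-B)\le H_p(x_0,A,B)\le\widehat\psi(x_0,A)+C(1+|B|^p),
\]
and the second identity follows.

Let $P:=\frac{\mathrm dEg}{\mathrm d\mu}$, which equals $\frac{\mathrm dE^sg}{\mathrm d|E^sg|}$ at $|E^sg|$-a.e.\ point. By (M2), for $|E^sg|$-a.e.\ $x_0$ the cubes $K=Q(x_0,\eps)$ satisfy
\[
\fint_K|P-P(x_0)|\de\mu\to0,\qquad\frac1{\mu(K)}\int_K(1+|G|^p)\de x\to0.
\]
Divide \eqref{eq:sandwich} by $\mu(K)$. As $\gamma$ is Lipschitz, both bounds tend to $\widehat\psi(x_0,P(x_0))$, and by \eqref{eq:theta} this number is $\theta(x_0)$. The singular part of $\mu$ is $|E^sg|$, so \eqref{eq:rep} and Theorem \ref{thm:main}(ii),(iii) complete the proof.
\end{proof}

\begin{remark}[Abstract functionals]
The argument also covers the representation of an abstract functional $\mathcal F$ satisfying (H1)--(H4), that is, \cite[Theorem 2.4 and Proposition 2.5]{FMZ}. In that case it is close to the original method of \cite{BFM}. Replace $I_p$ by $\mathcal F$, and $M$ by the infimum $m$ built from $\mathcal F$. Lemma \ref{lem:strain} is not needed, and Lemma \ref{lem:lower} holds by definition. Lemma \ref{lem:paste} follows from (H1), (H3), and (H4) upon extending a pair $(u,U)$ by $(g,G+D)$. In Step 3 of Proposition \ref{prop:density} one glues pairs and concludes by (H2). Finally, in Step 3 of the proof of Theorem \ref{thm:main} one does not subtract rigid motions, so that the densities depend on $g$, $\nabla g$, and $g^\pm$.
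\end{remark}

\appendix

\section{$BD$ fields and coverings}\label{app}

We state the classical facts used above. In (B1)--(B3), $O$ is a bounded open set with Lipschitz boundary and $u\in BD(O)$.

\begin{itemize}
\item[(B1)] \emph{Fine properties} \cite{ACDM}. The set $J_u$ is countably $\cH$-rectifiable, and
\[
Eu=\cE u\,\cL+[u]\odot\nu_u\,\cH\res J_u+E^cu,
\]
where $E^cu$ is singular with respect to $\cL$ and vanishes on sets of finite $\cH$ measure. Recall that $|a|/\sqrt2\le|a\odot\nu|\le|a|$. For $\cL$-a.e.\ $x_0$ there is a matrix $\nabla u(x_0)$ with symmetric part $\cE u(x_0)$ such that
\[
\int_{Q(x_0,r)}|u-u(x_0)-\nabla u(x_0)(x-x_0)|\de x=o(r^{N+1}).
\]
For $\cH$-a.e.\ $x_0\in J_u$, with $\lambda=[u](x_0)$, $\nu=\nu_u(x_0)$, and $K_r=Q_\nu(x_0,r)$,
\[
\int_{K_r}|u-u^-(x_0)-v_{x_0,\lambda,\nu}|\de x=o(r^N),\qquad r^{1-N}|Eu|(K_r)\to|\lambda\odot\nu|.
\]
Moreover, if $\phi\in L^1(O)$, then $\int_{K_r}|\phi|\de x=o(r^{N-1})$ for $\cH$-a.e.\ $x_0\in J_u$. For the density statements see \cite[Sections 2.8--2.11]{AFP}.

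\item[(B2)] \emph{Traces} \cite[Chapter II]{T}, \cite{Ba}. The trace $BD(O)\to L^1(\partial O;\R^N)$ is linear and bounded. With $\nu_O$ the outer normal,
\[
E(u\chi_O)=Eu\res O-\tr u\odot\nu_O\,\cH\res\partial O\quad\text{in }\R^N.
\]
In particular, $Eu(O)$ depends only on $\tr u$. For concentric parallel cubes $K_s\Subset O$ and a.e.\ $s$, the trace on $\partial K_s$ is the restriction of $u$.

\item[(B3)] \emph{Smoothing} \cite[Chapter II]{T}, \cite[Theorem 2.6]{BFT}. There are $u_n\in C^\infty(O;\R^N)\cap BD(O)$ with $\tr u_n=\tr u$, $u_n\to u$ in $L^1$, and $|Eu_n|(O)\to|Eu|(O)$. By Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, $\int_O\gamma(\cE u_n)\de x\to\int_O\gamma(Eu)$ for every continuous, positively $1$-homogeneous $\gamma$.

\item[(B4)] \emph{Poincar\'e's inequality.} If $w\in BD(\R^N)$ vanishes outside a cube $K$, then $\|w\|_{L^1}\le C\diam(K)|Ew|(\R^N)$. This follows by integrating $D_j(w\cdot e_j)=(Ew)_{jj}$ along lines.
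\end{itemize}

Let $\mu\ge\cL$ be a finite Radon measure on $\Omega$. A cube of side $r$ based at $x$ is convex, contains the ball $B(x,r/4)$, and lies in $B(x,\sqrt Nr)$. Morse's covering theorem \cite{Mo} and the resulting differentiation theorem therefore apply; see \cite[Section 1.2]{FL} and \cite[Section 2.9]{Fed}.

\begin{itemize}
\item[(M1)] Suppose that a family of cubes $K\Subset\Omega$ contains arbitrarily small cubes based at each point of a set $Z$. Then it has a countable subfamily whose closures are disjoint and cover $\mu$-almost all of $Z$.

\item[(M2)] If $\phi\in L^1(\Omega,\mu)$, then for $\mu$-a.e.\ $x$ we have $\fint_K|\phi-\phi(x)|\de\mu\to0$ as $\diam K\to0$ among cubes based at $x$.
\end{itemize}
Statement (M2) is usually given for closed sets. It passes to open cubes by exhausting them from inside.

\end{document}
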